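\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ph}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\sm}{\setminus}
\newcommand{\hk}{\widehat k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Gibbs Measures for Translation Invariant\\ Determinantal Interactions}
\author{Claude}
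\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Gibbs measures of the particle system on $\R^d$ with energy
\[
U^{(j)}(x_1,\dots,x_m)=-\log\det(j(x_i-x_l))_{1\le i,l\le m},
\]
where $j\ne0$ is an arbitrary continuous function of positive type. Let $\ph$ be the density of the absolutely continuous part of the spectral measure of $j$. If $\ph\neq0$, there is exactly one Gibbs measure, the fermion random point field with symbol $\ph/(1+\ph)$. If $\ph=0$, there is none. Nothing is assumed about the range, the decay or the size of $j$. The classification extends to monotone limits of such interactions. It shows that a nonempty fermion field with a translation invariant correlation operator $K$ is Gibbsian for an interaction of this class if and only if $K$ is not a projection; in particular, $1$ may be an eigenvalue of $K$. We also decide for which $j$ the conditional intensity is almost surely quasilocal.
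\end{abstract}
{\bf Running head}. Gibbs measures for determinantal interactions

\section{Introduction}

A fermion, or determinantal, random point field (FRPF) is a point process whose correlation functions are the minors of the kernel of an operator $K$. Here $K$ will be Hermitian, so that $0\le K\le I$. For the general theory see \cite{L2,M,ST1,So}.

Formally, such a field is the equilibrium state for the energy $-\log\det J$, where $J=K(I-K)^{-1}$. This paper determines when that statement is true for translation invariant systems on $\R^d$. On discrete spaces, the Gibbs property and uniqueness were proved by Shirai and Takahashi \cite{ST2} when the spectrum of $K$ lies in $(0,1)$, and by Yoo \cite{Y2} for a larger class of bounded $J$. In the continuum, Yoo \cite{Y1} constructed the specification for $J(x,y)=j(x-y)$ with $j$ integrable and of positive type. He conjectured that the FRPF of $J(I+J)^{-1}$ is a Gibbs measure for it, and proved this when $j$ has finite range and either $d=1$ or $j(0)$ is small. Georgii and Yoo \cite{GY} showed that a Papangelou intensity exists whenever $\|K\|<1$, and identified it under a continuity hypothesis. At the end of \cite{Y1} it is asked whether FRPF's with $1$ in the spectrum of $K$ can be Gibbsian, and for which interactions.

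Our results are as follows. Let $j\ne0$ be any continuous function of positive type, with spectral measure $\ph(t)dt+\rho_s$, where $\rho_s$ is singular. If $\ph\ne0$, the FRPF with symbol
\begin{equation}\label{eq:symbol}
\hk=\frac{\ph}{1+\ph}
\end{equation}
is a Gibbs measure, and there is no other one, translation invariant or not. If $\ph=0$, there is no Gibbs measure (Corollary \ref{cor:single}). The conjecture of \cite{Y1} is the existence statement for $j\in L^1$, in which case $\ph$ is bounded and $\rho_s=0$. Next, by letting $j$ increase along a sequence, we admit densities $\ph$ that are not integrable, or that equal $+\infty$ on a set of positive measure. Every translation invariant $K$ then has the form \eqref{eq:symbol}. The main result, Theorem \ref{thm:main}, says that its FRPF is the unique Gibbs measure unless $K$ is a projection, and that there is no Gibbs measure when $K$ is a projection. This answers the question of \cite{Y1} for all translation invariant $K$ other than projections, and shows that projections admit no interaction of this kind. Finally, Theorem \ref{thm:ql} characterizes almost sure quasilocality. It shows that the continuity on which \cite{GY,Y1} rely fails already for a Gaussian $j$.

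In place of continuity we use a count of dimensions per unit volume, in the sense of Murray and von Neumann \cite{MvN}; see \cite{LPV} for this trace in the setting of random operators. Several other ingredients come from earlier work. The approach through limits of local Papangelou intensities is that of \cite{GY}, and ratios of determinants were treated as extremal problems in \cite{ST2,Y2}. Lemma \ref{lem:finite}(b) is a form of the mean projection theorem \cite{L1,KL}, which for finite matrices appears in this form in \cite{DKM,FSS}. On finite sets, the eigenvalue $1$ is reached by letting $J$ diverge in \cite{TBUA}. The insertion argument in Proposition \ref{prop:remove} is in the spirit of \cite{BK}.

Section \ref{sec:pre} collects the tools. The interactions are defined and the results are stated in Section \ref{sec:res}, and Section \ref{sec:pr} contains the proofs. Section \ref{sec:conc} describes what is left open. The Appendix gives examples, one of which shows that translation invariance cannot be dropped.

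\section{Preliminaries}\label{sec:pre}

\subsection{FRPF's and Their Basic Properties}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$. We write $\xi_\La=\xi\cap\La$, and $\cF_\La$ for the $\sigma$-algebra generated by $\xi_\La$. Unions are written by juxtaposition, as in $\zeta\xi$ or $x\xi$. The letters $\La,\De$ denote bounded Borel sets, and
\[
\oint_\La f(\zeta)\,d\zeta:=\sum_{m\ge0}\frac1{m!}\int_{\La^m}f(\{x_1,\dots,x_m\})\,dx_1\cdots dx_m .
\]
Inner products are linear in the first variable, $v\otimes v$ is the operator $g\mapsto\ip gv v$, and $\Pi(W)$ is the orthogonal projection onto a closed subspace $W$. We put $0\cdot\infty=0$.

We abbreviate $L^2(\R^d)$ by $L^2$ and set $\widehat f(t)=\int f(x)e^{-2\pi ix\cdot t}dx$. For a Borel set $S$ let $L^2_S=\{g\in L^2:\widehat g=0\text{ off }S\}$ and $P_S=\Pi(L^2_S)$. If $S$ is bounded, the elements of $L^2_S$ are real analytic. We shall use several times that the zero set of a nonzero real analytic function is a Lebesgue null set.

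Every locally trace class operator $0\le K\le I$ on $L^2$ determines an FRPF $\mu_K$ \cite{M,ST1,So}. It is characterized by
\begin{equation}\label{eq:laplace}
\int\prod_{x\in\xi}(1-\psi(x))\,\mu_K(d\xi)=\det\big(I-\sqrt\psi K\sqrt\psi\big)
\end{equation}
for Borel functions $0\le\psi\le1$ with bounded support. The right side is continuous in $K$ for the trace norm.

We call $K$ \emph{translation invariant} if it is the Fourier multiplier by an integrable function $\hk:\R^d\to[0,1]$, its \emph{symbol}. Its kernel is then $k(x-y)$, and $K$ is a projection exactly when $\hk\in\{0,1\}$ a.e. The field $\mu_K$ is stationary with intensity $k(0)=\int\hk$, and it is ergodic \cite[Theorem 7]{So}. Since $|k|^2$ is of positive type, for bounded $f$ with bounded support we have
\begin{equation}\label{eq:var}
\Var\sum_{x\in\xi}f(x)=k(0)\|f\|^2-\iint f(x)\overline{f(y)}\,|k(x-y)|^2dx\,dy\le k(0)\|f\|^2 .
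\end{equation}
We also need two deeper facts, valid for all locally trace class positive contractions.

\begin{thm}[{Bufetov, Qiu and Shamov \cite[Section 1]{BQS}}]\label{thm:bqs}
Under $\mu_K$, the conditional law of $\xi_\La$ given $\cF_{\La^c}$ is almost surely the FRPF of a trace class positive contraction on $L^2(\La)$. In particular, it is absolutely continuous with respect to $\oint_\La d\zeta$.
\end{thm}

\begin{thm}[{Goldman \cite{Go}, Lyons \cite[Section 3]{L2}}]\label{thm:dom}
If $K_1\le K_2$, then $\mu_{K_1}$ is stochastically dominated by $\mu_{K_2}$ for the order of inclusion.
\end{thm}

\subsection{Finite Systems}

Let $x\mapsto a_x$ be a bounded continuous map from $\La$ into a separable Hilbert space $\mathcal H$. Define $A:\mathcal H\to L^2(\La)$ by $Ag(x)=\ip g{a_x}$. Then $A^*u=\int_\La u(x)a_x\,dx$, and $T:=A^*A=\int_\La a_x\otimes a_x\,dx$ is of trace class. For finite $\zeta\subset\La$, let $G(\zeta)$ be the Gram determinant of $(a_x)_{x\in\zeta}$, and let $d(v,\zeta)$ be the distance from $v\in\mathcal H$ to the span of these vectors.

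\begin{lem}\label{lem:finite}
{\rm(a)} We have $\oint_\La G\,d\zeta=\det(I+T)$. The probability measure $G(\zeta)d\zeta/\det(I+T)$ is the FRPF of $A(I+T)^{-1}A^*$.

{\rm(b)} Under this measure, for every $v\in\mathcal H$,
\[
\E\,d(v,\zeta)^2=\ip{(I+T)^{-1}v}{v}=\min_{u\in L^2(\La)}\big(\|u\|^2+\|v-A^*u\|^2\big).
\]

{\rm(c)} For measurable $F\ge0$,
\[
\E\sum_{x\in\zeta}F(x,\zeta\sm x)=\int_\La\E\big[d(a_x,\zeta)^2F(x,\zeta)\big]dx.
\]
\end{lem}

\begin{proof}
Fredholm's expansion gives
\begin{align*}
\oint_\La G(\zeta)\prod_{x\in\zeta}(1-\psi(x))\,d\zeta&=\det(I+T-A^*\psi A)\\
&=\det(I+T)\det\big(I-\sqrt\psi A(I+T)^{-1}A^*\sqrt\psi\big),
\end{align*}
which is (a). Adjoining a vector $v$ multiplies $G(\zeta)$ by $d(v,\zeta)^2$, and this gives (c). Now add to $\La$ an atom of mass one that carries the vector $v$. Fredholm's expansion on the enlarged space reads
\[
\det(I+T+v\otimes v)=\det(I+T)+\oint_\La G(\zeta)\,d(v,\zeta)^2d\zeta .
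\]
The left side is $\det(I+T)(1+\ip{(I+T)^{-1}v}v)$, so the first equality in (b) holds. The minimum in (b) is attained at $u=A(I+T)^{-1}v$ and has the stated value.
\end{proof}

\subsection{Dimension per Unit Volume}

In this subsection $K$ is translation invariant and $\xi$ has law $\mu_K$. The points of $\xi$ may carry independent, identically distributed marks. Let $\theta_a$ denote translation by $a$, both of configurations and of functions.

A \emph{covariant operator} is a measurable, uniformly bounded family $A(\xi)$ of operators on $L^2$ such that $A(\theta_a\xi)=\theta_aA(\xi)\theta_{-a}$ a.s.\ for each $a$. A random closed subspace $W$ is covariant if $\Pi(W)$ is. With $\square=[0,1)^d$, put
\[
\tau(A):=\E\Tr(1_\square A1_\square)\quad(A\ge0),\qquad \Dim W:=\tau(\Pi(W)).
\]
The subspaces used below are built from countable families of measurable vectors by taking closed spans, images and orthogonal complements, and so they are measurable.

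The functional $\tau$ is additive. By Fatou's lemma it is lower semicontinuous under a.s.\ strong convergence. If $\tau(A)=0$, then $A^{1/2}1_{\square+a}=0$ a.s.\ for every $a\in\Z^d$, so $A=0$ a.s. In particular,
\begin{equation}\label{eq:faithful}
W\subset W'\ \text{ and }\ \Dim W'\le\Dim W<\infty\quad\Longrightarrow\quad W=W'\text{ a.s.}
\end{equation}
For a Fourier multiplier, $\tau$ is the integral of the symbol. Thus $\Dim L^2_S=|S|$ and $\tau(K)=k(0)$.

\begin{lem}\label{lem:dim}
Let $W$ be a covariant subspace and $A$ a covariant operator.

{\rm(a)} $\Dim\overline{AW}\le\Dim W$, with equality if $A$ is a.s.\ injective on $W$.

{\rm(b)} Almost surely, $W$ is either $\{0\}$ or infinite dimensional.
\end{lem}

\begin{proof}
For a covariant operator $X$, stationarity gives
\[
\tau(X^*X)=\sum_{a\in\Z^d}\E\|1_{\square+a}X1_\square\|_{\rm HS}^2=\sum_{a\in\Z^d}\E\|1_\square X1_{\square-a}\|_{\rm HS}^2=\tau(XX^*).
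\]
Take for $X$ the partial isometry in the polar decomposition of $A\Pi(W)$. It maps $W\ominus(W\cap\ker A)$ onto $\overline{AW}$, which proves (a). For (b), note that $\Tr\Pi(W)=\sum_a\Tr(1_{\square+a}\Pi(W)1_{\square+a})$ is the sum of a stationary nonnegative family. Such a sum is a.s.\ $0$ or $\infty$.
\end{proof}

Suppose that vectors $b_x=b_x(\xi)\in L^2$ of norm at most one are attached covariantly to the points $x\in\xi$, that is, $b_{x+a}(\theta_a\xi)=\theta_ab_x(\xi)$. The same exchange of cubes gives the mass transport identity
\begin{equation}\label{eq:mtp}
\E\sum_{x\in\xi}\|1_{\square+a}b_x\|^2=\E\sum_{x\in\xi_\square}\|b_x\|^2\le k(0),\qquad a\in\Z^d .
\end{equation}

\begin{lem}\label{lem:span}
Let $b\in L^2$ and $W=\{\theta_xb:x\in\xi\}^\perp$.

{\rm(a)} $\Dim W^\perp\le k(0)$.

{\rm(b)} If the sets $S_m$ increase to $\R^d$ up to a null set, then $\bigcup_m(W\cap L^2_{S_m})$ is a.s.\ dense in $W$.
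\end{lem}

\begin{proof}
(a) The operator $g\mapsto(\ip g{\theta_xb})_{x\in\xi}$ from $L^2$ to $\ell^2(\xi)$ is closed on its maximal domain, and its kernel is $W$. It is a.s.\ densely defined, because for $g\in L^2$ with $\widehat g$ bounded,
\[
\E\sum_{x\in\xi}|\ip g{\theta_xb}|^2=k(0)\int|\widehat g\,\widehat b|^2dt<\infty .
\]
Let $X$ be the partial isometry in its polar decomposition. The vectors $b_x=X^*\delta_x$ are covariant and have norm at most one, and $\Pi(W^\perp)=X^*X=\sum_xb_x\otimes b_x$. Now apply \eqref{eq:mtp}.

(b) Let $W_m=W\cap L^2_{S_m}$ and $W_\infty=\overline{\bigcup W_m}$. The operator $P_{S_m}-\Pi(W_m)$ is the projection onto $\overline{P_{S_m}W^\perp}$, so its trace $\tau$ is at most $\Dim W^\perp$. These projections converge strongly to $\Pi(W_\infty^\perp)$. Hence $\Dim W_\infty^\perp\le\Dim W^\perp<\infty$. As $W^\perp\subset W_\infty^\perp$, \eqref{eq:faithful} gives $W_\infty=W$.
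\end{proof}

\section{Results}\label{sec:res}

\subsection{Determinantal Interactions and Their Specifications}

Let $j$ be continuous and of positive type. Then $j(x)=\int e^{2\pi ix\cdot t}\rho(dt)$ for a finite measure $\rho\ge0$, its spectral measure. The vectors $e_x(t)=e^{-2\pi ix\cdot t}$ of $L^2(\rho)$ satisfy $\ip{e_y}{e_x}=j(x-y)=:J(x,y)$. For any set $\omega\subset\R^d$, let $Q_\omega$ be the projection of $L^2(\rho)$ onto the closed span of $\{e_x:x\in\omega\}$, and put
\[
J^\omega(x,y):=\ip{(I-Q_\omega)e_y}{e_x}.
\]
For finite $\zeta$ we write $J^\omega(\zeta,\zeta)$ for the matrix $(J^\omega(x,y))_{x,y\in\zeta}$. If $\omega\in\Gamma$ is disjoint from $\zeta$, the Schur complement formula gives
\begin{equation}\label{eq:ratio}
\det J^\omega(\zeta,\zeta)=\lim_{\De\uparrow\R^d}\frac{\det J(\zeta\omega_\De,\zeta\omega_\De)}{\det J(\omega_\De,\omega_\De)}=\lim_{\De\uparrow\R^d}e^{-U^{(j)}(\zeta\omega_\De)+U^{(j)}(\omega_\De)}
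\end{equation}
whenever the denominators are nonzero. This is the Boltzmann factor of \cite{Y1}. To reach operators $K$ for which $K(I-K)^{-1}$ has no kernel, we also allow increasing limits of these factors.

\begin{define}\label{def:int}
A \emph{determinantal interaction} is a sequence $\mathbf j=(j_n)_{n\ge1}$ of continuous functions of positive type, not all zero, with the following two properties.
\begin{enumerate}
\item[(i)] The spectral measures increase: $\rho_1\le\rho_2\le\cdots$.
\item[(ii)] Let $\ph_n$ be the density of the absolutely continuous part of $\rho_n$, and let $\ph=\sup_n\ph_n\in[0,\infty]$. Then $\hk:=\ph/(1+\ph)$, taken to be $1$ where $\ph=\infty$, is integrable.
\end{enumerate}
The translation invariant operator with symbol $\hk$ is denoted by $K^{(\mathbf j)}$.
\end{define}

Condition (ii) only says that an FRPF with symbol $\hk$ exists. A single function $j\neq0$ is regarded as a constant sequence, and for it (ii) always holds.

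The quadratic form of $J_n^\omega(\zeta,\zeta)$ is the squared distance in $L^2(\rho_n)$ from a trigonometric polynomial to the span of $\{e_x:x\in\omega\}$. It therefore increases with $n$ and decreases with $\omega$. Define
\[
w(\zeta;\omega):=\lim_n\det J_n^\omega(\zeta,\zeta)\in[0,\infty],\qquad c(x,\omega):=w(\{x\};\omega)=\lim_nJ_n^\omega(x,x).
\]
Then $w(\emptyset;\omega)=1$, the function $c(x,\cdot)$ is decreasing, and
\begin{equation}\label{eq:chain}
w(x\zeta;\omega)=c(x,\zeta\omega)\,w(\zeta;\omega),\qquad x\notin\zeta .
\end{equation}
Indeed, this holds for each $n$, and it survives increasing limits with our convention on $0\cdot\infty$. The Hamiltonian and the partition function in $\La$ are
\[
H_\La(\zeta;\xi):=-\log w(\zeta;\xi_{\La^c}),\qquad Z_\La(\xi):=\oint_\La e^{-H_\La(\zeta;\xi)}d\zeta\ge1 .
\]
When $Z_\La(\xi)<\infty$ we set
\[
\gamma_\La(f|\xi):=\frac1{Z_\La(\xi)}\oint_\La e^{-H_\La(\zeta;\xi)}f(\zeta\xi_{\La^c})\,d\zeta .
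\]
A probability measure $\nu$ on $\Gamma$ is a \emph{Gibbs measure} for $\mathbf j$ if, for every $\La$ and every measurable $f\ge0$,
\begin{equation}\label{eq:dlr}
Z_\La<\infty\quad\text{and}\quad\E_\nu(f\,|\,\cF_{\La^c})=\gamma_\La(f|\cdot)\qquad\nu\text{-a.s.}
\end{equation}
No invariance, temperedness or moment condition is imposed on $\nu$.

For a single $j$, the partition function is always finite by Lemma \ref{lem:finite}(a). By \eqref{eq:ratio}, $\gamma_\La$ is then the specification of \cite{Y1}, except that boundary conditions with vanishing determinants are discarded there. If $\ph\ne0$, the $e_x$ are linearly independent, and so no element of $\Gamma$ is discarded. If $\ph=0$, any Gibbs measure in the sense of \cite{Y1} is one in our sense. Thus the results below hold for either definition.

\subsection{Classification of the Gibbs Measures}

The elements of $\ran K^{1/2}$ have integrable Fourier transforms, and we identify them with continuous functions.

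\begin{thm}\label{thm:main}
Let $\mathbf j$ be a determinantal interaction on $\R^d$, $d\ge1$, and let $K=K^{(\mathbf j)}$.

{\rm(a)} If $K$ is not a projection, then $\mu_K$ is a Gibbs measure for $\mathbf j$, and it is the only one. Its Papangelou intensity is $c$. For $dx\otimes\mu_K$-almost all $(x,\xi)$ we have $0<c(x,\xi)<\infty$ and
\begin{equation}\label{eq:formula}
c(x,\xi)=\sup\Big\{|h(x)|^2:\ h\in\ran K^{1/2},\ h|_\xi=0,\ \int_{\{\hk>0\}}\frac{1-\hk}{\hk}\,|\widehat h|^2dt\le1\Big\}.
\end{equation}

{\rm(b)} If $K$ is a projection, possibly zero, then $\mathbf j$ has no Gibbs measure.
\end{thm}

\begin{cor}\label{cor:single}
Let $j\ne0$ be continuous and of positive type, and let $z>0$. If the spectral measure of $j$ is singular, then $U^{(j)}$ has no Gibbs measure at activity $z$. Otherwise it has exactly one, namely the FRPF with symbol $z\ph/(1+z\ph)$.
\end{cor}

\begin{proof}
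Activity $z$ amounts to replacing $j$ by $zj$. Since $\ph<\infty$ a.e., the associated operator is a projection only if $\ph=0$ a.e.
\end{proof}

\begin{cor}\label{cor:frpf}
Let $K\ne0$ be translation invariant. Then $\mu_K$ is a Gibbs measure for some determinantal interaction if and only if $K$ is not a projection. In that case one may take $\widehat{j_n}=\min\{n,\hk/(1-\hk)\}$.
\end{cor}

\begin{proof}
These functions are at most $(n+1)\hk$, so they define an interaction with $K^{(\mathbf j)}=K$. This gives the ``if'' part. Conversely, if $\mu_K$ is a Gibbs measure, then $\mu_K=\mu_{K'}$ for some translation invariant $K'$ that is not a projection. The number $\int\hk(1-\hk)=k(0)-\int|k|^2$ is determined by the first two correlation functions. It is positive for $K'$, and hence for $K$.
\end{proof}

Our last result concerns the influence of distant particles. For a single $j$, the supremum of $c(x,\eta)$ over all $\eta\in\Gamma$ with $\eta_\De=\xi_\De$ is $c(x,\xi_\De)$, and it decreases to $c(x,\xi)$. So $c(x,\cdot)$ is quasilocal at $\xi$ exactly when $c(x,\xi)$ equals
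\[
c_-(x,\xi):=\lim_{\De\uparrow\R^d}\inf\{c(x,\eta):\eta\in\Gamma,\ \eta_\De=\xi_\De\}.
\]

\begin{thm}\label{thm:ql}
Let $j$ be a single function with $\ph\ne0$, and let $\mu$ be its Gibbs measure. Suppose that
\begin{equation}\label{eq:L}
\int\frac{|\widehat h|^2}{\ph}\,dt<\infty\quad\text{for some nonzero $h\in L^2$ with compact support.}
\end{equation}
Then $c_-(\cdot,\xi)=c(\cdot,\xi)$ for $\mu$-almost all $\xi$. If \eqref{eq:L} fails, then $c_-\equiv0$, and $c(x,\cdot)$ is discontinuous at $\xi$ for $dx\otimes\mu$-almost all $(x,\xi)$.
\end{thm}

If $j$ has finite range, \eqref{eq:L} holds with $h=j$, whatever the size of $j(0)$. If $j$ is Gaussian, \eqref{eq:L} fails, because finiteness of the integral makes $h$ analytic.

\section{Proofs}\label{sec:pr}

The right side of \eqref{eq:formula} is easily seen to be a lower bound for the limit of the local Papangelou intensities. The work lies in the opposite inequality and in excluding a singular part of the Campbell measure. Subsections \ref{ss:mean} and \ref{ss:remove} prepare these two steps, and Subsection \ref{ss:gibbs} proves that $\mu_K$ is a Gibbs measure. In these three subsections $K$ is translation invariant and not a projection, $\mu=\mu_K$, and $\xi$ has law $\mu$.

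\subsection{A Mean Projection Formula}\label{ss:mean}

Define $\ka\in L^2$ by $\widehat\ka=\hk^{1/2}$, and let $\ka_x=\theta_x\ka$. Then $\ip g{\ka_x}=K^{1/2}g(x)$ and $\|\ka_x\|^2=k(0)$. Put $C:=(I-K)^{1/2}$. For $\omega\subset\R^d$ and $v\in L^2$ let
\begin{gather*}
N(\omega):=\{\ka_x:x\in\omega\}^\perp,\qquad V(\omega):=\overline{CN(\omega)},\qquad\Pi_\omega:=\Pi(V(\omega)),\\
D^\omega[v]:=\sup\{|\ip gv|^2:g\in N(\omega),\ \|Cg\|\le1\}\in[0,\infty].
\end{gather*}
The right side of \eqref{eq:formula} is $c_0(x,\xi):=D^\xi[\ka_x]$. Note also that
\begin{equation}\label{eq:DC}
D^\xi[Cu]=\|\Pi_\xi u\|^2,\qquad u\in L^2 .
\end{equation}

To localize these objects, let $T_\De=K^{1/2}1_\De K^{1/2}$ and
\begin{gather*}
q_\De(g):=\ip{(I-T_\De)g}g=\|Cg\|^2+\|1_{\De^c}K^{1/2}g\|^2,\\
D_\De^\xi[v]:=\sup\{|\ip gv|^2:g\in N(\xi_\De),\ q_\De(g)\le1\},\qquad c_\De(x,\xi):=D_\De^\xi[\ka_x].
\end{gather*}
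We have $\|Cg\|^2\le q_\De(g)\le\|g\|^2$. Since $N(\xi)\subset N(\xi_\De)$ and $q_\De(g)\downarrow\|Cg\|^2$ as $\De\uparrow\R^d$,
\begin{equation}\label{eq:liminf}
\liminf_{\De\uparrow\R^d}D^\xi_\De[v]\ge D^\xi[v]\qquad\text{for all $\xi\in\Gamma$ and $v\in L^2$.}
\end{equation}
Let $\mu^!$ be the reduced Campbell measure, defined by $\int F\,d\mu^!=\E\sum_{x\in\xi}F(x,\xi\sm x)$.

\begin{lem}\label{lem:local}
{\rm(a)} For every $v\in L^2$, $\E D_\De^\xi[v]=\|v\|^2$ and $\E D^\xi[v]\le\|v\|^2$.

{\rm(b)} Almost surely $N(\xi)\cap\ker C=\{0\}$.

{\rm(c)} Let the cubes $\De_m$ increase to $\R^d$, and let $c_\infty=\limsup_mc_{\De_m}$. Then
\begin{equation}\label{eq:leb}
\mu^!=c_\infty\cdot(dx\otimes\mu)+1_{\{c_\infty=\infty\}}\cdot\mu^! .
\end{equation}
In particular, $\mu^!\ge c_0\cdot(dx\otimes\mu)$.
\end{lem}

\begin{proof}
The operator $T_\De$ is a trace class contraction. If $T_\De g=g$, then $Kg=g$ and $g$ is supported in $\De$. So $\widehat g$ is real analytic and vanishes off the set $\{\hk=1\}$, which has finite measure, and hence $g=0$. Thus $\|T_\De\|<1$, and $R=(I-T_\De)^{-1/2}$ is bounded.

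Apply Lemma \ref{lem:finite} on $\De$ with $a_x=R\ka_x$. Here $A=1_\De K^{1/2}R$ and $I+T=R^2$, so that $A(I+T)^{-1}A^*=1_\De K1_\De$. The measure in that lemma is therefore the law of $\xi_\De$. The substitution $g=Rg'$ shows that $D^\xi_\De[v]=d(Rv,\xi_\De)^2$. Now Lemma \ref{lem:finite}(b) gives the equality in (a), and the inequality follows from \eqref{eq:liminf} and Fatou's lemma.

If $0\ne g\in N(\xi)\cap\ker C$, then $D^\xi[v]=\infty$ for every $v$ not orthogonal to $g$. So (b) follows by applying (a) to an orthonormal basis.

Fix $\La$. By Lemma \ref{lem:finite}(c), once $\De_m\supset\La$, the function $c_{\De_m}$ is the density of $\mu^!$ with respect to $dx\otimes\mu$ on the $\sigma$-algebra $\mathcal B(\La)\otimes\cF_{\De_m}$. Both measures are finite on $\La\times\Gamma$. Formula \eqref{eq:leb} is then the Lebesgue decomposition given by the martingale of densities \cite[Theorem 4.3.5]{Du}. Finally, $c_\infty\ge c_0$ by \eqref{eq:liminf}.
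\end{proof}

\begin{lem}\label{lem:CW}
If a covariant subspace $W$ satisfies $W\cap\ker C=\{0\}$ a.s., then $\Dim(CW)^\perp\le\Dim W^\perp$.
\end{lem}

\begin{proof}
Let $P=\Pi(\ker C)$ and $Q=\Pi(W^\perp)$. By Lemma \ref{lem:dim}(a), it suffices to show that $Q(C+P)$ is injective on $(CW)^\perp$. A vector $u\in(CW)^\perp$ satisfies $QCu=Cu$. If in addition $Q(C+P)u=0$, then
\[
0=\ip{Cu+QPu}{Cu}=\|Cu\|^2+\ip{Pu}{Cu}=\|Cu\|^2 .
\]
Hence $u=Pu$ and $Qu=0$. This means that $u\in W\cap\ker C$, so $u=0$.
\end{proof}

\begin{prop}\label{prop:mean}
We have $\E\,\Pi_\xi=I-K$ and
\begin{equation}\label{eq:dims}
\Dim V(\xi)^\perp=\Dim N(\xi)^\perp=k(0).
\end{equation}
Moreover, there are cubes $\De_m\uparrow\R^d$ such that, almost surely,
\begin{equation}\label{eq:conv}
\lim_mD^\xi_{\De_m}[Cu]=\|\Pi_\xi u\|^2\qquad\text{for all }u\in L^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:DC} and Lemma \ref{lem:local}(a), $\E\,\Pi_\xi\le C^2$, that is, $K\le\E(I-\Pi_\xi)$. Together with Lemmas \ref{lem:local}(b), \ref{lem:CW} and \ref{lem:span}(a), this gives
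\[
k(0)=\tau(K)\le\Dim V(\xi)^\perp\le\Dim N(\xi)^\perp\le k(0).
\]
So \eqref{eq:dims} holds, and $\tau$ vanishes on the positive translation invariant operator $\E(I-\Pi_\xi)-K$. That operator is therefore zero.

Fix $u$. The variables $D^\xi_\De[Cu]$ and $\|\Pi_\xi u\|^2$ now have the same mean $\|Cu\|^2$. By \eqref{eq:DC}, \eqref{eq:liminf} and dominated convergence, the positive part of $\|\Pi_\xi u\|^2-D^\xi_\De[Cu]$ tends to zero in $L^1(\mu)$. Hence so does the difference itself. A diagonal argument gives cubes along which \eqref{eq:conv} holds a.s.\ for a countable dense set of $u$. Each map $u\mapsto D^\xi_\De[Cu]^{1/2}$ is a seminorm bounded by $\|u\|$, so the convergence extends to all $u$.
\end{proof}

\subsection{Removing a Particle}\label{ss:remove}

We now show that almost surely $0<c_0(z,\xi\sm z)<\infty$ for every $z\in\xi$. The next lemma gives the lower bound. It is the place where we use that $K$ is not a projection.

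\begin{lem}\label{lem:lagrange}
The following statements hold almost surely.

{\rm(a)} $0<c_0(y,\xi)<\infty$ for almost every $y\in\R^d$.

{\rm(b)} For each $z\in\xi$ there is $g_z\in N(\xi\sm z)$ with $\ip{g_z}{\ka_z}=1$.
\end{lem}

\begin{proof}
As $K$ is not a projection, $|\{\hk>0\}|>k(0)$. Choose a bounded set $S\subset\{\hk>0\}$ with $|S|>k(0)$. By \eqref{eq:dims} and Lemma \ref{lem:dim}(a), $\Pi(N(\xi)^\perp)$ cannot be a.s.\ injective on $L^2_S$. So $N(\xi)\cap L^2_S\ne\{0\}$ with positive probability. By ergodicity and Lemma \ref{lem:dim}(b), this space is a.s.\ infinite dimensional. The operator $K^{1/2}$ maps it injectively to a space of real analytic functions. Any nonzero one of these shows that $c_0(y,\xi)>0$ for a.e.\ $y$. Since $\E\,c_0(y,\xi)\le k(0)$ by Lemma \ref{lem:local}(a), part (a) follows.

Fix $\La$. For almost every $\xi_{\La^c}$ and every $m$, the space $K^{1/2}N(\xi_{\La^c})\supset K^{1/2}N(\xi)$ contains $m$ linearly independent real analytic functions $h_1,\dots,h_m$. The function $\det(h_i(x_l))$ is real analytic on $\R^{dm}$ and not identically zero. Consequently, for $\oint_\La$-almost every $\zeta$, restriction to $\zeta$ maps $K^{1/2}N(\xi_{\La^c})$ onto $\C^\zeta$. By Theorem \ref{thm:bqs}, this holds a.s.\ for $\zeta=\xi_\La$. This gives $g_z$ for all $z\in\xi_\La$, and we let $\La$ increase to $\R^d$.
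\end{proof}

The vector $g_z$ is unique modulo $N(\xi)$, and we take the one of least norm. Put
\[
u_z(\xi):=(I-\Pi_\xi)Cg_z ,
\]
with $u_z(\xi)=0$ if no $g_z$ exists. The vector $u_z(\xi)$ is unchanged if an element of $N(\xi)$ is added to $g_z$. Whenever $g_z$ exists,
\begin{equation}\label{eq:cu}
\frac1{c_0(z,\xi\sm z)}=\inf\{\|Cg\|^2:g\in g_z+N(\xi)\}=\|u_z(\xi)\|^2 .
\end{equation}

\begin{prop}\label{prop:remove}
Almost surely, $u_z(\xi)\ne0$ for all $z\in\xi$.
\end{prop}

\begin{proof}
Let $\alpha=\{z\in\xi:u_z(\xi)=0\}$. This is a stationary point process, so it is a.s.\ empty or infinite. Suppose that it is infinite with positive probability.

\smallskip
\emph{Step 1: parallel vectors.} Let $\mathcal E$ be the set of $\xi\in\Gamma$ for which infinitely many $u_z(\xi)$ are nonzero multiples of one vector. Apply \eqref{eq:mtp} with $b_z=u_z/\|u_z\|$, and with $b_z=0$ when $u_z=0$. On $\mathcal E$, the sum $\sum_z\|1_{\square+a}b_z\|^2$ is infinite for some $a\in\Z^d$. Hence $\mu(\mathcal E)=0$. The set $\{(y,\xi):y\xi\in\mathcal E\}$ is then $\mu^!$-null. By Lemmas \ref{lem:local}(c) and \ref{lem:lagrange}(a),
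\begin{equation}\label{eq:insert}
y\xi\notin\mathcal E\qquad\text{for $dx\otimes\mu$-almost all }(y,\xi).
\end{equation}

\emph{Step 2: inserting a particle.} Let $y\notin\xi$ satisfy $0<c_0(y,\xi)<\infty$. Then $Cg\mapsto\ip g{\ka_y}$ is a well defined, bounded and nonzero functional on $CN(\xi)$. Let $v_y\in V(\xi)$ represent it. Then
\[
r_y:=\ka_y-Cv_y\ \perp\ N(\xi).
\]
Also $CN(y\xi)=CN(\xi)\cap v_y^\perp$. A dense subspace meets a closed hyperplane in a dense subset of that hyperplane, so $V(y\xi)=V(\xi)\ominus\C v_y$.

Let $z\in\alpha$, so that $Cg_z\in V(\xi)$. Choose $g'\in N(\xi)$ with $\ip{g'}{\ka_y}=\ip{g_z}{\ka_y}$. The vector $g_z-g'$ lies in $N(y\xi\sm z)$ and has inner product $1$ with $\ka_z$, so it may be used to compute $u_z(y\xi)$. Moreover $C(g_z-g')\in V(\xi)$, and
\[
\ip{C(g_z-g')}{v_y}=\ip{g_z}{Cv_y}-\ip{g_z}{\ka_y}=-\ip{g_z}{r_y}.
\]
Therefore $u_z(y\xi)=-\ip{g_z}{r_y}\,v_y/\|v_y\|^2$. By \eqref{eq:insert}, the set
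\[
\alpha_y:=\{z\in\alpha:\ip{g_z}{r_y}\ne0\}
\]
is a.s.\ finite for almost every $y$.

\smallskip
\emph{Step 3: enlarging $N(\xi)$.} Mark the points of $\xi$ by independent fair coins, and let $\alpha'$ consist of the points of $\alpha$ that show heads. Put
\[
Y=\{y\notin\xi:\ 0<c_0(y,\xi)<\infty,\ \alpha_y\cap\alpha'=\emptyset\},\qquad\mathcal A=\{\alpha'\ne\emptyset,\ |Y|>0\}.
\]
The invariant event $\mathcal A$ has positive probability. To see this, fix a typical $\xi$ with $\alpha$ infinite. The set $\alpha$ has only countably many finite subsets, so one of them equals $\alpha_y$ for a set of $y$ of positive measure. With positive conditional probability, $\alpha'$ avoids that subset and is nonempty.

On $\mathcal A$, let $W$ be the closed span of $N(\xi)$ and $\{g_z:z\in\alpha'\}$. Off $\mathcal A$, let $W=N(\xi)$. Then $W$ is covariant and $\overline{CW}=V(\xi)$. On $\mathcal A$ the space $W$ is strictly larger than $N(\xi)$, and
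\begin{equation}\label{eq:rperp}
r_y\perp W\qquad\text{for all }y\in Y .
\end{equation}
By \eqref{eq:faithful} and \eqref{eq:dims}, $\Dim W^\perp<k(0)=\Dim(CW)^\perp$. Lemma \ref{lem:CW} now shows that $W_1:=W\cap\ker C$ has $\Dim W_1>0$. By Lemma \ref{lem:local}(b), $W_1=\{0\}$ a.s.\ off $\mathcal A$.

\smallskip
\emph{Step 4: an analytic function with too many zeros.} We have $\ker C=L^2_{\{\hk=1\}}$ and $|\{\hk=1\}|<\infty$. Choose a ball $B$ such that $S=\{\hk=1\}\sm B$ satisfies $|S|<\Dim W_1$. By Lemma \ref{lem:dim}(a), $P_S$ is not a.s.\ injective on $W_1$. So with positive probability $\mathcal A$ occurs and there is a nonzero $g\in W_1\cap L^2_B$. The function $g=K^{1/2}g$ is real analytic. By \eqref{eq:rperp},
\[
g(y)=\ip g{\ka_y}=\ip g{r_y}+\ip{Cg}{v_y}=0,\qquad y\in Y .
\]
Since $|Y|>0$, this forces $g=0$, a contradiction.
\end{proof}

\subsection{Proof of Gibbsianness}\label{ss:gibbs}

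\begin{prop}\label{prop:pap}
We have $\mu^!=c_0\cdot(dx\otimes\mu)$.
\end{prop}

\begin{proof}
Define $c_\infty$ with the cubes $\De_m$ of Proposition \ref{prop:mean}. Let $\xi$ satisfy \eqref{eq:conv} and the conclusions of Lemma \ref{lem:lagrange} and Proposition \ref{prop:remove}. Fix $z\in\xi$, and write $\eta=\xi\sm z$ and $u=u_z(\xi)\neq0$. Let $g^m$ attain the minimum in
\[
\frac1{c_{\De_m}(z,\eta)}=\min\{q_{\De_m}(g):\ g\in N(\eta_{\De_m}),\ \ip g{\ka_z}=1\}.
\]
The vector $g_z$ is a competitor, so $q_{\De_m}(g^m)\le q_{\De_m}(g_z)\le\|g_z\|^2$. Thus $q_{\De_m}(g_z-g^m)\le4\|g_z\|^2$, and $g_z-g^m\in N(\xi_{\De_m})$. It follows that
\begin{align*}
\|u\|^2=\ip{Cg_z}u&\le|\ip{Cg^m}u|+|\ip{g_z-g^m}{Cu}|\\
&\le c_{\De_m}(z,\eta)^{-1/2}\|u\|+2\|g_z\|\,D^\xi_{\De_m}[Cu]^{1/2}.
\end{align*}
The last term tends to zero by \eqref{eq:conv}, because $\Pi_\xi u=0$. With \eqref{eq:cu} we obtain $c_\infty(z,\eta)\le\|u\|^{-2}=c_0(z,\eta)<\infty$.

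Since $c_\infty\ge c_0$ everywhere, we have shown that $c_\infty=c_0<\infty$ holds $\mu^!$-a.e. By \eqref{eq:leb}, $\mu^!=c_\infty\cdot(dx\otimes\mu)$. Hence $c_\infty=c_0$ holds $dx\otimes\mu$-a.e.\ on $\{c_\infty>0\}$. On $\{c_\infty=0\}$ both functions vanish.
\end{proof}

It remains to compare $c_0$ with $c$. Let $L^2_c$ be the space of $L^2$ functions with bounded support. For $f\in L^2_c$ we have $\int f(x)e_x\,dx=\widehat f$ in $L^2(\rho_n)$. We put
\[
J_n^\omega[f]:=\|(I-Q_\omega)\widehat f\,\|^2_{L^2(\rho_n)},\qquad J^\omega[f]:=\lim_nJ_n^\omega[f],
\]
where $Q_\omega$ acts in $L^2(\rho_n)$ and the limit is increasing. Thus $J^\omega_n[\cdot]$ is the quadratic form of the kernel $J_n^\omega$. Define $\ka^n\in L^2$ by $\widehat{\ka^n}=\ph_n^{1/2}$. Let $\ka_x^n=\theta_x\ka^n$ and $N_n(\xi)=\{\ka_x^n:x\in\xi\}^\perp$. Let $\Sigma_n$ be a Lebesgue null set that carries the singular part of $\rho_n$. We note that
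\begin{equation}\label{eq:dense}
\{\widehat f:f\in C_c^\infty\}\ \text{ is dense in }L^2(dt+\rho_n),
\end{equation}
because it is dense in the Schwartz class.

The next lemma removes the singular part of $\rho_n$. It holds for any determinantal interaction.

\begin{lem}\label{lem:sing}
Fix $n$. Let $\nu$ be a probability measure on $\Gamma$ such that $\E_\nu J_n^\xi[f]\le\mathrm{const}\cdot\|f\|^2$ for all $f\in C_c^\infty$. Then $\nu$-a.s., for all $x$,
\begin{equation}\label{eq:Jn}
J_n^\xi(x,x)=\sup\{|\ip g{\ka^n_x}|^2:\ g\in N_n(\xi),\ \|g\|\le1\}.
\end{equation}
\end{lem}

\begin{proof}
Let $F\in L^2(\rho_n)$ vanish off $\Sigma_n$. By \eqref{eq:dense}, there are $f_l\in C_c^\infty$ with $\widehat{f_l}\to F$ in $L^2(\rho_n)$ and $\|f_l\|\to0$ in $L^2$. Hence $\E_\nu\|(I-Q_\xi)F\|^2=0$. By separability, $\nu$-a.s.\ every element of $\ran(I-Q_\xi)$ vanishes on $\Sigma_n$. Now $J_n^\xi(x,x)$ is the supremum of $|\ip F{e_x}|^2$ over the unit ball of $\ran(I-Q_\xi)$. The substitution $\widehat g=\ph_n^{1/2}F$ gives \eqref{eq:Jn}.
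\end{proof}

\begin{lem}\label{lem:ident}
If $K=K^{(\mathbf j)}$, then $\mu$-a.s.\ $c(x,\xi)=c_0(x,\xi)$ for all $x$.
\end{lem}

\begin{proof}
Let $f\in C_c^\infty$. For each $t$, the variable $k(0)^{-1}\sum_{x\in\xi}f(x)e_x(t)$ has mean $\widehat f(t)$. By \eqref{eq:var},
\[
\E J_n^\xi[f]\le\E\Big\|\widehat f-k(0)^{-1}\sum_{x\in\xi}f(x)e_x\Big\|^2_{L^2(\rho_n)}\le\frac{j_n(0)}{k(0)}\|f\|^2 .
\]
So \eqref{eq:Jn} holds a.s.\ for every $n$. Below, a quotient of symbols is zero where its denominator vanishes. On $\{\ph>0\}$ we have $(1-\hk)/\hk=1/\ph$.

Fix $n$. By Lemma \ref{lem:span}(b), the supremum in \eqref{eq:Jn} may be restricted to those $g$ for which $\widehat g$ vanishes off $\{\ph_n\le m\}$ for some $m$. For such a $g$ put $\widehat{g'}=(\ph_n/\hk)^{1/2}\widehat g$. Since $\ph_n/\hk\le\ph_n+1$, we have $g'\in L^2$. Also $\ip{g'}{\ka_y}=\ip g{\ka_y^n}$ for all $y$, and
\[
\|Cg'\|^2=\int\frac{\ph_n}{\ph}\,|\widehat g|^2dt\le\|g\|^2 .
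\]
Hence $J_n^\xi(x,x)\le c_0(x,\xi)$, and so $c\le c_0$.

Conversely, apply Lemma \ref{lem:span}(b) to $N(\xi)$ with $S_m=\{\ph=0\}\cup\{\ph_m\ge1/m\}$. It shows that $c_0(x,\xi)$ is the supremum of $|\ip{g'}{\ka_x}|^2$ over all $m$ and all $g'\in N(\xi)\cap L^2_{S_m}$ with $\|Cg'\|<1$. For such a $g'$ and $n\ge m$, put $\widehat{g^n}=(\hk/\ph_n)^{1/2}\widehat{g'}$. Then $\ip{g^n}{\ka^n_y}=\ip{g'}{\ka_y}$ for all $y$. By dominated convergence,
\[
\lim_n\|g^n\|^2=\int_{\{\ph>0\}}\frac{\hk}{\ph}\,|\widehat{g'}|^2dt\le\|Cg'\|^2<1 .
\]
Thus $J_n^\xi(x,x)\ge|\ip{g'}{\ka_x}|^2$ for large $n$, and so $c\ge c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a), except uniqueness]
By Proposition \ref{prop:pap} and Lemma \ref{lem:ident}, $\mu^!=c\cdot(dx\otimes\mu)$. So $c$ is the Papangelou intensity, and \eqref{eq:formula} holds. Lemma \ref{lem:lagrange}(a) gives $0<c<\infty$ a.e.

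The passage to \eqref{eq:dlr} is standard; compare \cite[Section 2.2]{GY}. Iterating the identity for $\mu^!$ and using \eqref{eq:chain}, we get for $F\ge0$
\[
\E\sum_{\zeta\subset\xi_\La}F(\zeta,\xi\sm\zeta)=\E\oint_\La w(\zeta;\xi)F(\zeta,\xi)\,d\zeta .
\]
Take $F(\zeta,\eta)=f(\zeta\eta)1_{\{\eta_\La=\emptyset\}}$, and let $p=\mu(\xi_\La=\emptyset\,|\,\cF_{\La^c})$. Then
\[
\E f=\E\Big[p(\xi)\oint_\La e^{-H_\La(\zeta;\xi)}f(\zeta\xi_{\La^c})\,d\zeta\Big].
\]
For $\cF_{\La^c}$-measurable $f$, this says that $pZ_\La=1$ a.s. Hence $Z_\La<\infty$ a.s., and $\E f=\E\,\gamma_\La(f|\cdot)$ for all $f\ge0$. Multiplying $f$ by $\cF_{\La^c}$-measurable functions gives \eqref{eq:dlr}.
\end{proof}

\subsection{Proof of Uniqueness and of Nonexistence}

In this subsection $\mathbf j$ is any determinantal interaction, $K=K^{(\mathbf j)}$, and $\nu$ is any Gibbs measure for $\mathbf j$. From \eqref{eq:chain} and \eqref{eq:dlr} we get
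\begin{equation}\label{eq:intensity}
\E_\nu|\xi_\La|=\int_\La\E_\nu\,c(x,\xi)\,dx .
\end{equation}

\begin{prop}\label{prop:upper}
For every $f\in L^2_c$, $\ \E_\nu J^\xi[f]\le\ip{Kf}f$.
\end{prop}

\begin{proof}
Fix $\La$, write $\omega=\xi_{\La^c}$, and define
\begin{equation}\label{eq:M}
M^\xi_{n,\La}[f]:=\min_{u\in L^2(\La)}\big(\|u\|^2+J_n^\omega[f-u]\big),\qquad f\in L^2_c .
\end{equation}
This is a quadratic form in $f$, and it increases with $n$. Apply Lemma \ref{lem:finite}(b) in $L^2(\rho_n)$ with $a_x=(I-Q_\omega)e_x$ and $v=(I-Q_\omega)\widehat f$. It gives
\[
\oint_\La\det J_n^\omega(\zeta,\zeta)\,J_n^{\zeta\omega}[f]\,d\zeta=M^\xi_{n,\La}[f]\oint_\La\det J_n^\omega(\zeta,\zeta)\,d\zeta .
\]
By monotone convergence and \eqref{eq:dlr},
\begin{equation}\label{eq:condM}
\E_\nu\big(J^\xi[f]\,\big|\,\cF_{\La^c}\big)=\lim_nM^\xi_{n,\La}[f]\qquad\nu\text{-a.s.}
\end{equation}
Put $\overline J[f]=\E_\nu J^\xi[f]$ and $\overline M_{n,\La}[f]=\E_\nu M^\xi_{n,\La}[f]$. Then $\overline M_{n,\La}\uparrow\overline J$ for every $\La$. Choosing $\La$ to contain the support of $f$, and $u=f$ in \eqref{eq:M}, we obtain
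\begin{equation}\label{eq:contr}
\overline J[f]\le\|f\|^2 .
\end{equation}
So these averaged forms extend continuously to $L^2$, and $\overline M_{n,\La}\uparrow\overline J$ on all of $L^2$.

For $u\in L^2(\La)$ and $v\in C_c^\infty$, \eqref{eq:M} gives $\overline M_{n,\La}[u+v]\le\|u\|^2+\int|\widehat v|^2d\rho_n$. Now let $v\in L^2$ satisfy $\int|\widehat v|^2\ph_n\,dt<\infty$. Approximating $1_{\Sigma_n^c}\widehat v$ by means of \eqref{eq:dense}, we get
\[
\overline M_{n,\La}[u+v]\le\|u\|^2+\int|\widehat v|^2\ph_n\,dt .
\]
Take $u=1_\La Kf$ and $v=(I-K)f$. As $(1-\hk)^2\ph_n\le\hk(1-\hk)$, the right side is at most
\[
\|Kf\|^2+\ip{K(I-K)f}f=\ip{Kf}f .
\]
Letting $n\to\infty$ gives $\overline J[f-1_{\La^c}Kf]\le\ip{Kf}f$. Finally, let $\La\uparrow\R^d$.
\end{proof}

\begin{lem}\label{lem:coupling}
The measure $\nu$ has locally finite intensity. There is a coupling of $\xi\sim\nu$ and $\eta\sim\mu_K$ such that $\xi\subset\eta$ a.s.
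\end{lem}

\begin{proof}
Fix a ball $B$ and let $K_B=1_BK1_B$. The operators on $L^2(B)$ with kernels $J_n^\xi$ increase with $n$. By Proposition \ref{prop:upper}, their mean traces are at most $\Tr K_B$. In particular, $\E_\nu|\xi_B|\le\Tr K_B$ by \eqref{eq:intensity}. These operators converge a.s.\ in trace norm to a random operator $X$, whose quadratic form is $J^\xi[\cdot]$ and which is Bochner integrable in the trace class.

For $\La\supset B$ put $X_\La=\E_\nu(X|\cF_{\La^c})$. Let $\gamma^n_\La$ be the specification of the single function $j_n$. By Lemma \ref{lem:finite}(a) and (b), the law of $\zeta_B$ under $\gamma_\La^n(\cdot|\xi)$ is the FRPF of the operator on $L^2(B)$ with quadratic form $M^\xi_{n,\La}$. By \eqref{eq:condM}, these operators increase a.s.\ to $X_\La$, and so they converge to it in trace norm. Also $\gamma_\La^n(\cdot|\xi)\to\gamma_\La(\cdot|\xi)$ in total variation, by monotone convergence. Hence, by \eqref{eq:laplace}, the conditional law of $\xi_B$ given $\cF_{\La^c}$ is $\mu_{X_\La}$.

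Let $\La\uparrow\R^d$ along cubes. The reversed martingale $X_\La$ converges in mean, for the trace norm, to $X_\infty=\E_\nu(X|\mathcal T)$, where $\mathcal T=\bigcap_\La\cF_{\La^c}$. By \eqref{eq:laplace} again, the law of $\xi_B$ is the mixture $\E_\nu\,\mu_{X_\infty}$.

If $\mathcal A\in\mathcal T$ and $\nu(\mathcal A)>0$, then $\nu(\cdot|\mathcal A)$ is also a Gibbs measure. Applying Proposition \ref{prop:upper} to all these measures gives $X_\infty\le K_B$ a.s. By Theorem \ref{thm:dom}, the law of $\xi_B$ is dominated by $\mu_{K_B}$. Strassen's theorem provides a monotone coupling of these two laws. As $B\uparrow\R^d$, the couplings are tight on pairs of counting measures with the vague topology, and the order is closed in that topology. Any limit point is the required coupling.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:main}(a)]
Take the coupling $\xi\subset\eta$ of Lemma \ref{lem:coupling}. Both $\nu$ and $\mu_K$ are Gibbs measures, so both satisfy \eqref{eq:intensity}. Since $c(x,\cdot)$ is decreasing,
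\[
\E|\xi_\La|=\int_\La\E\,c(x,\xi)\,dx\ge\int_\La\E\,c(x,\eta)\,dx=\E|\eta_\La|
\]
for every $\La$. These expectations are finite, so $\xi=\eta$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Here $\ph\in\{0,\infty\}$ a.e. Suppose that a Gibbs measure $\nu$ exists. By \eqref{eq:contr} and Lemma \ref{lem:sing}, formula \eqref{eq:Jn} holds $\nu$-a.s.\ for all $n$.

If $c(x,\xi)>0$, there are $m$ and $g\in N_m(\xi)$ with $\ip g{\ka_x^m}\ne0$. For $n\ge m$ put $\widehat{g^n}=(\ph_m/\ph_n)^{1/2}\widehat g$. Then $\ip{g^n}{\ka^n_y}=\ip g{\ka^m_y}$ for all $y$. Moreover $\|g^n\|\to0$, because $\ph_n\uparrow\infty$ a.e.\ on $\{\ph_m>0\}$. Hence $c(x,\xi)=\infty$.

Thus $\nu$-a.s.\ the function $c(\cdot,\xi)$ takes only the values $0$ and $\infty$. The two sides of \eqref{eq:intensity} are finite by Lemma \ref{lem:coupling}, so they vanish. Then $\nu$ is concentrated on the empty configuration, and $c(x,\emptyset)=0$ for a.e.\ $x$. But $c(x,\emptyset)=\lim_nj_n(0)>0$, a contradiction.
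\end{proof}

\subsection{Proof of Theorem \ref{thm:ql}}

The map $y\mapsto e_y$ is continuous, and $\eta$ may contain any finite subset of $\De^c$. Therefore
\begin{equation}\label{eq:cminus}
c_-(x,\xi)=\sup_\De J^{\xi\cup\De^c}(x,x).
\end{equation}
Suppose that $c_-$ is not identically zero. Then for some $\De$ there is $F\in L^2(\rho)$ such that the continuous function $h(y)=\ip F{e_y}$ is nonzero and vanishes off $\De$. By uniqueness of Fourier transforms, $F\,d\rho=\widehat h\,dt$. Hence $\widehat h=F\ph$ and $\int|\widehat h|^2/\ph\le\|F\|^2$, so \eqref{eq:L} holds. This proves that $c_-\equiv0$ when \eqref{eq:L} fails. The discontinuity follows because $c>0$ a.e., and because configurations that agree with $\xi$ on growing cubes converge vaguely to $\xi$.

Now assume \eqref{eq:L}. As $\widehat h$ is real analytic, $\widehat h\neq0$ and $\ph>0$ a.e. Define $g_0\in L^2$ by $\widehat{g_0}=\widehat h/\hk^{1/2}$, so that $K^{1/2}g_0=h$. The translates of $g_0$ span a dense subspace of $L^2$, and each of them lies in $N(\De^c)$ for large $\De$. So the projections $O_\De:=\Pi(N(\De^c))$ increase strongly to $I$.

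Let $W\subset N(\xi)$ be the closure of $\bigcup_\De N(\xi\cup\De^c)$. It is covariant. The space $N(\xi\cup\De^c)$ has codimension at most $|\xi_\De|$ in $N(\De^c)$. Hence $\Pi(W^\perp)$ is at most $I-O_\De$ plus a projection of rank at most $|\xi_\De|$. Let $B$ be a ball, define $b$ by $\widehat b=1_B$, and let $\De=[-m,m)^d$. Then
\begin{align*}
|\De|\,\tau\big(P_B\Pi(W^\perp)P_B\big)&=\E\Tr\big(1_\De P_B\Pi(W^\perp)P_B1_\De\big)\\
&\le\int_\De\|(I-O_\De)\theta_xb\|^2dx+k(0)|\De| .
\end{align*}
The integrand equals $\|(I-O_{\De-x})b\|^2$. It is bounded, and it tends to zero as the distance from $x$ to $\De^c$ grows. So the integral is $o(|\De|)$. Letting $m\to\infty$ and then $B\uparrow\R^d$, we find $\Dim W^\perp\le k(0)$. By \eqref{eq:dims} and \eqref{eq:faithful}, $W=N(\xi)$ a.s. With Lemma \ref{lem:ident} this gives, a.s.\ and for all $x$,
\[
c(x,\xi)=D^\xi[\ka_x]=\sup_\De D^{\xi\cup\De^c}[\ka_x].
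\]

Finally, $D^\omega[\ka_x]\le J^\omega(x,x)$ for every set $\omega$. Indeed, given $g\in L^2$, let $F$ be zero on a Lebesgue null set carrying $\rho_s$ and equal to $\widehat g\,\hk^{1/2}/\ph$ elsewhere. Then $\ip F{e_y}=\ip g{\ka_y}$ for all $y$, and $\|F\|_{L^2(\rho)}=\|Cg\|$. By \eqref{eq:cminus} we conclude that $c\le c_-$ a.s. The reverse inequality is obvious.\qed

\section{Concluding remarks}\label{sec:conc}

First, the projections excluded by Theorem \ref{thm:main} occur at infinite activity. If $K$ is a projection with kernel $k(x-y)$, then by Corollary \ref{cor:single} the Gibbs measure of $U^{(k)}$ at activity $z$ is the FRPF of $\frac z{1+z}K$. It converges to $\mu_K$ as $z\to\infty$, although the limiting interaction $(nk)_{n\ge1}$ has no Gibbs measure.

Second, we do not decide which projection fields are Gibbsian for interactions outside Definition \ref{def:int}. The sine field is number rigid \cite{Gh}, and so it satisfies DLR equations only in their canonical form, which is given in \cite{Bu}. By Corollary \ref{cor:frpf}, number rigidity is impossible for every translation invariant $K$ that is not a projection.

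Third, the mean projection formula of Proposition \ref{prop:mean} rests on a count per unit volume, and hence on translation invariance. Example \ref{ex:counter} shows that without this invariance the Gibbs property itself can fail, even for a self-adjoint $J$ with a smooth kernel.

\appendix
\section{Appendix}

We give three examples covered by Theorem \ref{thm:main} that lie outside the hypotheses of \cite{Y1}, and then the counterexample.

\begin{ex}
Let $j(x)=(1+|x|^2)^{-s}$ with $0<s\le d/2$. This is a mixture of Gaussians, so its spectral measure is absolutely continuous. Since $j$ is positive and not integrable, $\ph$ is unbounded and $\|K\|=1$. At every activity there is exactly one Gibbs measure.
\end{ex}

\begin{ex}
Let $d=3$ and $j(x)=\sin|x|/|x|$. The spectral measure is carried by a sphere. There is no Gibbs measure at any activity, although $U^{(j)}\ge0$ by Hadamard's inequality.
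\end{ex}

\begin{ex}
Let $d=1$, $\varepsilon>0$ and $j_n(x)=n\frac{\sin\pi x}{\pi x}+\varepsilon e^{-\pi x^2}$. Then $\hk=1$ on $[-\frac12,\frac12]$, so $1$ is an eigenvalue of $K$ of infinite multiplicity. For every $\varepsilon>0$, $\mu_K$ is the unique Gibbs measure. As $\varepsilon\downarrow0$ it converges to the sine field.
\end{ex}

\begin{ex}\label{ex:counter}
On $\R^2=\C$ take the orthonormal functions $\phi_m(x)=(\pi m!)^{-1/2}x^me^{-|x|^2/2}$, $m\ge0$. Let $\lambda_m=(m!)^{1/2}$ and
\[
J(x,y)=\sum_{m\ge0}\lambda_m\phi_m(x)\overline{\phi_m(y)} .
\]
This smooth kernel defines an unbounded self-adjoint operator $J\ge0$. The operator $K=J(I+J)^{-1}$ satisfies $K(x,x)\le1/\pi$. We claim that $\mu_K$ is not a Gibbs measure for $-\log\det J$.

We have $J(x,y)=\ip{e_y}{e_x}$ with $e_x=(\lambda_m^{1/2}\overline{\phi_m(x)})_m\in\ell^2$. The projections $Q_\xi$ and the specification are defined from these vectors as in Section \ref{sec:res}. The proof of \eqref{eq:contr} does not use translation invariance. So if $\mu_K$ were a Gibbs measure, we would have
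\[
\E\Big\|(I-Q_\xi)\int f(x)e_x\,dx\Big\|^2\le\|f\|^2,\qquad f\in L^2_c .
\]
For $f=1_{\{|x|<R\}}\phi_m$ the integral is $\lambda_m^{1/2}\|f\|^2\delta_m$. Letting $R\to\infty$ gives $\E\|(I-Q_\xi)\delta_m\|^2\le1/\lambda_m$. These bounds are summable, so $I-Q_\xi$ would a.s.\ have finite rank.

On the other hand, the intensity is bounded, so $a:=\sum_{y\in\xi}|y|^{-3}<\infty$ a.s. The entire function $F(x)=\prod_{y\in\xi}(1-x^3/y^3)$ vanishes on $\xi$ and satisfies $|F(x)|\le e^{a|x|^3}$. Fix $l\ge0$. By Cauchy's estimates, the Taylor coefficients $b_m$ of $x^lF(x)$ are $O(A^m(m!)^{-1/3})$ for some $A$. Hence $g=\big(b_m(\pi m!/\lambda_m)^{1/2}\big)_m$ belongs to $\ell^2$, and $\ip g{e_x}=x^lF(x)e^{-|x|^2/2}$. As $l$ varies, we obtain infinitely many linearly independent vectors in the range of $I-Q_\xi$. This contradiction proves the claim.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Bu} A. I. Bufetov, Conditional measures of determinantal point processes, Funct. Anal. Appl. 54 (2020); arXiv:1605.01400.
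\bibitem{BQS} A. I. Bufetov, Y. Qiu and A. Shamov, Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture, J. Eur. Math. Soc. 23 (2021), 1477--1519; arXiv:1612.06751.
\bibitem{BK} R. M. Burton and M. Keane, Density and uniqueness in percolation, Comm. Math. Phys. 121 (1989), 501--505.
\bibitem{DKM} M. Derezi\'nski, R. Khanna and M. W. Mahoney, Improved guarantees and a multiple-descent curve for column subset selection and the Nystr\"om method, arXiv:2002.09073.
\bibitem{Du} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.
\bibitem{FSS} M. Fanuel, J. Schreurs and J. A. K. Suykens, Diversity sampling is an implicit regularization for kernel methods, arXiv:2002.08616.
\bibitem{GY} H.-O. Georgii and H. J. Yoo, Conditional intensity and Gibbsianness of determinantal point processes, J. Stat. Phys. 118 (2005), 55--84; arXiv:math/0401402.
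\bibitem{Gh} S. Ghosh, Determinantal processes and completeness of random exponentials: the critical case, Probab. Theory Related Fields 163 (2015), 643--665.
\bibitem{Go} A. Goldman, The Palm measure and the Voronoi tessellation for the Ginibre process, Ann. Appl. Probab. 20 (2010), 90--128.
\bibitem{KL} A. Kassel and T. L\'evy, On the mean projection theorem for determinantal point processes, arXiv:2203.04628.
\bibitem{LPV} D. Lenz, N. Peyerimhoff and I. Veseli\'c, Groupoids, von Neumann algebras and the integrated density of states, Math. Phys. Anal. Geom. 10 (2007), 1--41.
\bibitem{L1} R. Lyons, Determinantal probability measures, Publ. Math. IH\'ES 98 (2003), 167--212.
\bibitem{L2} R. Lyons, Determinantal probability: basic properties and conjectures, Proc. ICM Seoul 2014, Vol. IV, 137--161; arXiv:1406.2707.
\bibitem{M} O. Macchi, The coincidence approach to stochastic point processes, Adv. Appl. Probab. 7 (1975), 83--122.
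\bibitem{MvN} F. J. Murray and J. von Neumann, On rings of operators, Ann. of Math. 37 (1936), 116--229.
\bibitem{ST1} T. Shirai and Y. Takahashi, Random point fields associated with certain Fredholm determinants I, J. Funct. Anal. 205 (2003), 414--463.
\bibitem{ST2} T. Shirai and Y. Takahashi, Random point fields associated with certain Fredholm determinants II, Ann. Probab. 31 (2003), 1533--1564.
\bibitem{So} A. Soshnikov, Determinantal random point fields, Russian Math. Surveys 55 (2000), 923--975.
\bibitem{TBUA} N. Tremblay, S. Barthelm\'e, K. Usevich and P.-O. Amblard, Extended L-ensembles: a new representation for determinantal point processes, Ann. Appl. Probab. 33 (2023), 613--640.
\bibitem{Y1} H. J. Yoo, Gibbsianness of fermion random point fields, Math. Z. 252 (2006), 27--48; arXiv:math-ph/0503048.
\bibitem{Y2} H. J. Yoo, A variational principle in the dual pair of reproducing kernel Hilbert spaces and an application, J. Stat. Phys. 126 (2007); arXiv:math/0506189.
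\end{thebibliography}

\end{document}
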